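# Hydrodynamic convergence in charged fluids near extremality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the radius of convergence of the shear, sound and charge diffusion dispersion relations of the Reissner–Nordström black brane at low temperature, in every boundary dimension $d\ge3$. We prove that each radius is set by square-root branch points, and we compute its leading behaviour, its first correction and the phase of the critical momentum. The two diffusive radii vanish as $\sqrt T$, with phases of order $T^{1/2}$ and $T^{3/2}$ whose coefficients explain earlier numerical fits in $d=3$. The sound radius vanishes as $2\pi T\sqrt{d-1}$ and is set by a collision at imaginary momentum. We also show that the chaos pole-skipping point lies inside the disc of convergence of the diffusion series, which sums there to $2\pi iT$.

## 1 Introduction

A charged relativistic fluid has three kinds of gapless excitation,

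$$\omega_{\rm shear}=-iDk^2+\dots,\qquad \omega_{\rm sound}=\pm v_sk+\dots,\qquad \omega_{\rm diff}=-iD_Rk^2+\dots. \tag{1.1}$$

In holography they are quasinormal modes, and the convergence of the series (1.1) is limited by collisions with other modes at complex momentum [2, 3].

Jansen and Pantelidou [1] computed the three radii of convergence numerically for the Reissner–Nordström (RN) brane in $d=3,4$; see also [4]. They found that all three decrease to zero at extremality. They did not obtain the rates, and they pointed out that the identification of the radius with a collision had not been proved.

The closest later work is by Areán, Davison, Goutéraux and Suzuki [5]. They proposed that a diffusive mode near extremality collides with an AdS$_2$ pole at $\omega\simeq-2\pi i\Delta T$, so that $|k_c|^2\simeq2\pi\Delta T/D$. They derived this by matching in a neutral axion model. For the two diffusive modes of RN-AdS$_4$ they checked it numerically and fitted the phase of $k_c$. Such collisions have since been studied in other models [6] and resolved analytically for probe currents [7, 8]. For RN itself, the leading low-temperature dispersion relations and the general pole structure are known [9, 10, 11]. To our knowledge, the collisions of the coupled gravitational and electromagnetic modes have not been computed analytically, and no low-temperature law for the sound radius is available.

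Here we compute these collisions for all three modes and all $d\geq3$, with error bounds, and prove that they set the radii. We use the usual split into an AdS$_2$ throat and an exterior [12], and a two-pole description of the collision as in [5]. The main simplification comes from an exact proportionality between ingoing solutions at opposite Matsubara frequencies, a feature of the pole-skipping analysis of [13]. It lets us extract a coupling of order $T^3$ without going to third order in the matching.

Section 2 introduces the model. Section 3 states and proves the main result. Sections 4 and 5 give its consequences for the Taylor coefficients and for pole skipping, and we conclude in section 6. The appendices contain the master equations and the error estimates.

## 2 Set up

We take the Lagrangian $R+d(d-1)-\frac14F^2$ and write

$$n=d-1,\qquad N=nd,\qquad \tau=2\pi T,\qquad \ell=\log(1/\tau).$$

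With the horizon at $u=1$, the brane is $ds^2=u^{-2}(-fdt^2+du^2/f+d\vec x^2)$, where

$$f=1-2Mu^{n+1}+Q^2u^{2n},\qquad 2M=1+Q^2,\qquad Q^2=\frac{n+1-2\tau}{n-1}. \tag{2.1}$$

The charge parameter of [1] is given by $\tau=\frac d2(1-\tilde Q^2)$, and $\mu\to\sqrt{2N}/(n-1)$ as $\tau\to0$. We denote the extremal function $f|_{\tau=0}$ by $f_0$. It satisfies $f_0''(1)=2N$ and $f_0'''(1)=2N(3n-2)$.

### 2.1 Fluctuations around equilibrium

Let $w=i\omega/\tau$. The three master equations of [14] that contain hydrodynamic modes all take the form (appendix A)

$$(\rho f\psi')'=\rho\Big(U+\frac{\tau^2w^2}{f}\Big)\psi,\qquad \Pi\equiv\rho f\psi'. \tag{2.2}$$

In the shear channel,

$$\rho=u^n,\qquad U=k^2-su^{n-1},\qquad s=\sqrt{(n^2-1)^2M^2+2n(n-1)Q^2k^2}-(n^2-1)M. \tag{2.3}$$

In the sound and diffusion channels,

$$\rho=\frac{u^{n-2}}{H^2},\qquad H=u^{n-1}+b,\qquad U=\frac{k^2}{n}\Big(\frac{2(n-1)b}{H}-n+2\Big),\qquad k^2=nb\,(dM+nQ^2b). \tag{2.4}$$

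Sound corresponds to the root $b$ that vanishes at $k=0$, and diffusion to the other root. In the diffusion channel we write $b=-u_0^{n-1}$ with $u_0$ near $1$. The last relation in (2.4) then reads $f'(u_0)=2k^2u_0/n$. The zeros of $H$ are apparent singularities.

The absence of sources means $\Pi(0)=0$ [1, 15]. Let $\psi_b$ be the solution with $\psi_b(0)=1$ and $\Pi_b(0)=0$.

In each channel we use a variable $\zeta$ proportional to $k^2$ or $k$, and an adapted coordinate $q=\zeta+O(\tau)$:

| Channel | $\zeta$ | $q$ | $\Delta$ |
|---|---|---|---|
| shear | $(n-1)k^2/(2N\tau)$ | $\tau^{-1}\int_0^1\rho U\,du$ | 1 |
| sound | $ik/(\sqrt n\,\tau)$ | $\zeta$ | 1 |
| diffusion | $k^2/(n\tau)$ | $u_0\zeta=f'(u_0)/2\tau$ | 2 |

The ingoing solution is $\psi_{\rm in}=e^{w\sigma}\varphi$, where $\sigma=\tau\int_0^udu/f$ and $\varphi$ is regular at $u=1$. It obeys

$$G\equiv\rho f\varphi',\qquad (e^{2w\sigma}G)'=e^{2w\sigma}\rho\,r\,\varphi,\qquad r\equiv U-\tau w\,\rho'/\rho. \tag{2.5}$$

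We fix the horizon value $\varphi_h\equiv\varphi(1)$ to be $1/\Gamma(1-w)$ for shear and sound, and $(1+q)/\Gamma(1-w)$ for diffusion. This makes $\varphi$ entire in $w$.

The spectral curve is the zero set of the Wronskian $\mathcal W=\Pi_b\psi_{\rm in}-\psi_b\Pi_{\rm in}$, which we normalise as

$$F_{\rm shear}=\frac{\mathcal W}{\tau},\qquad F_{\rm sound}=\frac{(n-1)b\,\mathcal W}{\tau^2},\qquad F_{\rm diff}=-\frac{(n-1)^2\tau\,\mathcal W}{N^2}. \tag{2.6}$$

These functions are real for real $(w,q)$.

## 3 Radius of convergence from pole collisions

Let $R$ denote the radius of convergence in $k$ of a series in (1.1).

**Theorem.** *For each $d\ge3$ there is $\tau_0>0$ such that the following holds for $0<\tau<\tau_0$.*

*(i) Shear. The only singularities on the circle of convergence are square-root branch points at $k^2=R^2e^{\pm2i\theta}$, with*

$$R^2=\frac{2N\tau}{n-1}\Big[1+\frac{2\tau}{d}\log\frac{N}{2\tau}+C_n\tau+O(\tau^{3/2}\ell)\Big],\qquad \theta=\sqrt{\frac{2\tau}{d}}+O(\tau^{3/2}\ell), \tag{3.1}$$

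*where*

$$C_n=I_n-\frac1d-\frac1n-\frac{d}{(n-1)^2},\qquad I_n=\int_0^1\Big[\frac{(1-f_0)^2-u^{2n}}{u^nf_0}-\frac{2}{d(1-u)}\Big]du.$$

*(ii) Sound. For the mode $\omega=+k/\sqrt n+\dots$, the only singularity on the circle of convergence is a square-root branch point at $k=-iR$, with*

$$R=\sqrt n\,\tau\Big[1+\frac{n^2+1-4(n-1)\sqrt n}{2N}\,\tau+O(\tau^2\ell)\Big]. \tag{3.2}$$

*(iii) Diffusion. The only singularities on the circle of convergence are square-root branch points at $k^2=R^2e^{\pm2i\theta}$, with*

$$R^2=2n\tau\Big[1+\frac{6n-13}{3N}\,\tau+O(\tau^2\ell)\Big],\qquad \theta=\sqrt{\frac{2\tau^3}{nd^3}}+O(\tau^2\ell). \tag{3.3}$$

*In each case the collision occurs at $\omega=-2\pi i\Delta T\,(1+o(1))$.*

For $d=3$ one finds $I_2=-1+\frac13\log6-\frac{2\sqrt2}{3}\arctan\frac1{\sqrt2}$. In this dimension $\tau\simeq2\pi\sqrt{12}\,T/\mu$, so that

$$\theta_{\rm shear}\simeq3.81\,(T/\mu)^{1/2},\qquad \theta_{\rm diff}\simeq19.5\,(T/\mu)^{3/2}.$$

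The numerical fits in figure 6 of [5] have these exponents, with coefficients $3.80$ and $19.2$. Part (ii) agrees with the observation in [1] that the dominant sound collision at large charge has $k^2<0$.

The rest of this section proves the theorem.

### 3.1 The spectral curves at low temperature

The following estimates are proved in appendix B. For small $\tau$, each $F$ is holomorphic on any fixed bounded set of $(w,q)$, and uniformly on that set

$$F_{\rm shear}=\frac{q-w}{\Gamma(1-w)}+O(\tau\ell),\qquad F_{\rm diff}=\frac{w-q}{\Gamma(2-w)}+O(\tau\ell), \tag{3.4}$$

$$F_{\rm sound}=(w^2-q^2)\Big[\frac1{\Gamma(1-w)}+O(\tau\ell)\Big]+\frac{\nu\tau q^2w}{\Gamma(1-w)}+O(\tau^2\ell),\qquad \nu\equiv\frac{(n-1)^2}{N}. \tag{3.5}$$

In addition, $F_{\rm sound}(w,0)$ has a double zero at $w=0$.

On the diagonal $q=w$, for $|w-\Delta|\le\frac12$, we have the sharper estimates

$$F_{\rm shear}=-\frac{\tau w^2}{\Gamma(1-w)}\Big[I_n+\frac2d\Big(\log\frac N{2\tau}-\Psi(1-w)-\gamma_E\Big)\Big]+O(\tau^2\ell^2), \tag{3.6}$$

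$$F_{\rm diff}=\frac{n\tau^2\,w(1+w)}{2N^2\,\Gamma(1-w)}+O(\tau^3\ell), \tag{3.7}$$

where $\Psi=\Gamma'/\Gamma$. By Cauchy's inequalities, all these estimates may be differentiated.

### 3.2 Matsubara frequencies

Set $x=1-u$ and write $f=2\tau x+f_2x^2+\dots$, where $f_2=N+O(\tau)$. Near the horizon,

$$e^{2\sigma}=\frac Kx\Big(1+\frac{f_2x}{2\tau}+\dots\Big),\qquad K=\frac{2\tau}N\big(1+O(\tau\ell)\big),$$

with $K$ given by (B.1).

Insert $\varphi=\varphi_h(1+c_1x+c_2x^2+\dots)$ into (2.5). The first two orders give

$$c_1=\frac{r(1)}{2\tau(1-w)},\qquad \lim_{w\to2}(2-w)c_2=\frac{\Lambda}{4\tau},\qquad \Lambda\equiv\Big[\frac{f_2r}{\tau}-\frac{(\rho r)'}{\rho}-\frac{r^2}{2\tau}\Big]_{u=1,\,w=2}. \tag{3.8}$$

At a positive integer $w=j$, the factor $\varphi_h$ removes all terms below $x^j$. The solution $\psi_{\rm in}$ then behaves as $x^{j/2}$, so it is a multiple of the ingoing solution at $w=-j$. Comparing leading coefficients gives the exact relations

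$$F(1,q)=\frac{K\,r(1)|_{w=1}}{2\tau}\,F(-1,q),\qquad F(2,q)=-\frac{K^2\Lambda}{2\tau}\,F(-2,q). \tag{3.9}$$

### 3.3 From a collision to the radius

At $\tau=0$, the hydrodynamic line $w=q$ first meets an AdS$_2$ line at $w=q=\Delta$. Near this point let

$$X=w-q,\qquad Y=w-\Delta.$$

The limit of $F$ is $XY$ times a non-vanishing function $g$, where

$$g_{\rm shear}=\frac1{\Gamma(2-w)},\qquad g_{\rm sound}=-\frac{w+q}{\Gamma(2-w)},\qquad g_{\rm diff}=-\frac1{\Gamma(3-w)}.$$

Write $F/g=XY+E(X,Y)$, so that $E=O(\tau\ell)$. Let $e$, $e_X$, $e_Y$ be the value and first derivatives of $E$ at the origin, and put $c=e_Xe_Y-e$. Then

$$F/g=(X+e_Y)(Y+e_X)-c+\mathcal R,\qquad \mathcal R=O\big(\tau\ell\,|X|(|X|+|Y|)+|Y|^2\sup|E(0,\cdot)|\big). \tag{3.10}$$

**Lemma.** *Suppose that $c\neq0$, and that $\mathcal R=O(\varepsilon|c|)$ with $\varepsilon\to0$ whenever $X+e_Y$ and $Y+e_X$ are $O(|c|^{1/2})$. Then the two modes near $w=\Delta$ have square-root branch points at*

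$$q_\pm=\Delta+e_Y-e_X\pm2\sqrt{-c}+O(\varepsilon|c|^{1/2}). \tag{3.11}$$

*The hydrodynamic series has radius $\min|\zeta(q_\pm)|$ in $\zeta$, and has no other singularities on its circle of convergence.*

*Proof.* Fix a small $\varrho>0$, and consider $|\zeta|\le\Delta+\frac12$.

First let $|\zeta-\Delta|\ge\varrho/2$, and for sound also $|\zeta|\ge\varrho/2$. The zero $w=\zeta$ of the limiting function is then simple and uniformly isolated. By Rouché's theorem, $F$ has a unique zero near it, which is holomorphic in $\zeta$. For shear and diffusion this zero vanishes at $k=0$, because $\psi=1$ solves the problem at $\omega=k=0$. It is therefore the hydrodynamic mode.

For sound and $|\zeta|<\varrho$, there are two zeros near $w=0$. Their discriminant is even in $\zeta$, vanishes at $\zeta=0$, and tends to $4\zeta^2$. It is therefore $\zeta^2$ times a non-vanishing function, so both zeros are holomorphic. These are the two sound modes.

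Now let $|\zeta-\Delta|<\varrho$. There are exactly two zeros in $|w-\Delta|<2\varrho$. Their discriminant tends to $(\zeta-\Delta)^2$, so it has exactly two zeros counted with multiplicity. To locate them, set $X+e_Y=|c|^{1/2}X'$ and $Y+e_X=|c|^{1/2}Y'$. The curve becomes

$$X'Y'-\operatorname{sgn}c+O(\varepsilon)=0.$$

For bounded $Z=Y'-X'$, Rouché's theorem puts both roots at bounded $Y'$. Their discriminant is $|c|\,(Z^2+4\operatorname{sgn}c+O(\varepsilon))$, which has the two simple zeros (3.11).

Both roots are holomorphic on the convex set where $|\zeta-\Delta|<\varrho$ and $|\zeta|<\min|\zeta(q_\pm)|$. This set has connected overlap with the first region, so one of the roots continues the hydrodynamic mode. At a simple zero of the discriminant both roots have a square-root singularity. ∎

Since $F$ is real, the points $q_\pm$ are complex conjugates if $c>0$, and are both real if $c<0$. It remains to compute $e$, $e_X$ and $e_Y$ in each channel.

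### 3.4 Shear

From (2.3), $k^2-s=O(\tau^2)$, so $r(1)=-n\tau+O(\tau^2)$ at $w=1$. Equations (3.9) and (3.4) give

$$E(X,0)=-\frac\tau d\,(2-X)+O(\tau^2\ell).$$

Differentiating (3.6), with $\Psi(1-w)=\Psi(2-w)+1/Y$, gives $e_Y$. Altogether,

$$e_X=\frac\tau d+O(\tau^2\ell),\qquad e_Y=\tau\Big(I_n+\frac2d\log\frac N{2\tau}-\frac4d\Big)+O(\tau^2\ell^2),\qquad c=\frac{2\tau}d+O(\tau^2\ell).$$

Here $X,Y=O(\tau^{1/2})$, so the lemma applies with $\varepsilon=\tau\ell$. It yields

$$q_\pm=1+\tau\Big(I_n+\frac2d\log\frac N{2\tau}-\frac5d\Big)\pm2i\sqrt{\frac{2\tau}d}+O(\tau^{3/2}\ell).$$

To return to $k$, expand $\tau q=k^2/d-s/2n$. This gives

$$\zeta=q\Big[1-\frac\tau n-\frac{d\,\tau q}{(n-1)^2}+O(\tau^2)\Big].$$

Taking the modulus and phase proves (3.1).

### 3.5 Sound

Now $b$ and $U$ are $O(\tau^2)$, so $r(1)=+n\tau+O(\tau^2)$ at $w=1$. By (3.9),

$$F(1,q)=\frac\tau d\,\big(1+O(\tau\ell)\big)F(-1,q).$$

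By (3.5), at $X=0$ the function $F(-1,1-X)$ has value $-\nu\tau+O(\tau^2\ell)$ and derivative $2+O(\tau\ell)$. On the diagonal, (3.5) gives $E(0,Y)=\frac12\nu\tau w^2Y+O(\tau^2\ell)$. Hence, with relative errors $O(\tau\ell)$,

$$e=\frac{\nu\tau^2}{2d},\qquad e_X=-\frac\tau d,\qquad e_Y=\frac{\nu\tau}2,\qquad c=-\frac{\nu\tau^2}d.$$

The coupling $c$ is one order smaller than for shear, because $F(-1,q)$ nearly vanishes at $q=1$: the counter-propagating sound mode passes there. Its sign is also reversed.

Here $X,Y=O(\tau)$, so the lemma applies with $\varepsilon=\tau\ell$. It gives two real branch points,

$$q_\pm=1+\tau\Big(\frac\nu2+\frac1d\pm2\sqrt{\frac\nu d}\Big)+O(\tau^2\ell).$$

The smaller one is (3.2).

### 3.6 Charge diffusion

Since $\tau q=k^2u_0/n$, we have $r=\tilde r-\tau X\rho'/\rho$. With $v=u/u_0$,

$$\tilde r=\frac{k^2}n\Big[2(n-1)\frac{v^{n-2}-1}{v^{n-1}-1}-(n-2)\Big(1+\frac1v\Big)\Big]=-\frac{(n-2)k^2}6(v-1)^2+O\big(k^2(v-1)^3\big). \tag{3.12}$$

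In particular, $\rho\tilde r$ is regular at $u_0$ and of order $\tau$.

We need $\Lambda$ and its $X$-derivative at $w=q=2$. Put $\delta=u_0-1$. Expanding $f'(u_0)=4\tau$ gives

$$f_2\delta-3\tau=-\tfrac12N(3n-2)\delta^2+O(\tau^3),\qquad \delta=\frac{3\tau}N+O(\tau^2). \tag{3.13}$$

At $X=0$ we have $k^2=2n\tau+O(\tau^2)$, and the first term of $\Lambda$ in (3.8) dominates:

$$\Lambda=\frac{f_2\tilde r(1)}\tau+O(\tau^3)=-\frac{3n(n-2)\tau^2}N+O(\tau^3).$$

The weight $\rho$ is a multiple of $(1/H)'$, so it has no residue at $u_0$. At $u=1$ this implies $\rho'/\rho=2/\delta+O(\delta)$ and $\rho''/\rho'=3/\delta+O(\delta^2)$. The terms containing $\tilde r$ contribute only $O(\tau^2)$ to $\partial_X\Lambda$. Using (3.13),

$$\partial_X\Lambda=-\tau\frac{\rho'}\rho\Big(\frac{f_2}\tau-\frac{\rho''}{\rho'}\Big)+O(\tau^2)=N(3n-2)+O(\tau).$$

We now apply (3.9), with $F(-2,2)=-\frac23+O(\tau\ell)$ from (3.4), and we take $e_Y$ from (3.7). With relative errors $O(\tau\ell)$ in $e_X$ and $e_Y$,

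$$e=\frac{4n(n-2)\tau^3}{N^3}+O(\tau^4\ell),\qquad e_X=-\frac{4(3n-2)\tau}{3N},\qquad e_Y=-\frac{3n\tau^2}{N^2}.$$

Therefore

$$c=\frac{8n^2\tau^3}{N^3}+O(\tau^4\ell).$$

Here $X=O(\tau^{3/2})$, $Y=O(\tau)$, and $\sup|E(0,\cdot)|=O(\tau^2)$. Thus $\mathcal R=O(\tau^{7/2}\ell)$, and the lemma applies with $\varepsilon=\tau^{1/2}\ell$:

$$q_\pm=2+\frac{4(3n-2)\tau}{3N}\pm2i\sqrt{\frac{8n^2\tau^3}{N^3}}+O(\tau^2\ell).$$

Finally $k^2=n\tau q/u_0$ with $u_0=1+3\tau/N+O(\tau^2)$. This gives (3.3) and completes the proof of the theorem. ∎

## 4 Large-order behaviour of the perturbative series

The theorem identifies every singularity on the circle of convergence, so Darboux's method [16] gives the Taylor coefficients at large order $j$ and fixed $\tau<\tau_0$.

For shear and diffusion, write $i\omega=\sum_ja_jk^{2j}$. Then

$$a_j=R^{-2j}j^{-3/2}\big[A\cos(2j\theta+\vartheta)+O(1/j)\big],$$

with constants $A\neq0$ and $\vartheta$. The oscillation period $\pi/\theta$ grows as $T^{-1/2}$ for shear and as $T^{-3/2}$ for diffusion.

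For sound, write $\omega=\sum_ja_jk^j$. Then $a_j=A\,(i/R)^jj^{-3/2}[1+O(1/j)]$ with $A\neq0$, so $|a_j|$ does not oscillate at large order.

## 5 Pole skipping near extremality

The pole-skipping point associated with chaos [17] is at $\omega_*=i\tau$ and $k_*^2=-n\tau$; see [1] for $d=3,4$. In (2.4) this momentum corresponds to $b=-1$, where a zero of $H$ reaches the horizon.

The two roots $b$ sum to $-dM/(nQ^2)$. Hence $b=-1$ is the diffusion root precisely when

$$\tilde Q^2>\frac{d-2}{3d-4}.$$

For $d=3,4$ the thresholds are $\tilde Q=1/\sqrt5$ and $1/2$. These are the charges at which [1] found the chaos point on the branch where the sound and diffusion equations coincide.

At low temperature the chaos point is thus $w=q=-1$ in the diffusion channel. Appendix B.4 shows that $F_{\rm diff}(-1,-1)=0$ exactly. By the proof of the lemma, the only nearby zero is the hydrodynamic one. Moreover $R_{\rm diff}^2/|k_*|^2\to2$ by (3.3). So, for small $\tau$, the diffusion series converges at $k_*$ and its sum is exactly $2\pi iT$. This establishes the property that [5] used to relate the diffusivity to the butterfly velocity.

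The sound series does not reach this point, since $R_{\rm sound}^2/|k_*|^2=\tau+O(\tau^2)$.

## 6 Discussion

We have replaced the numerical observation of [1], that the three radii vanish at extremality, by explicit laws valid for all $d\ge3$. The leading terms of (3.1) and (3.3) prove the relation $|k_c|^2\simeq2\pi\Delta T/D$ of [5] for the RN brane. The corrections, the phase coefficients and the sound law (3.2) go beyond it.

Sound has parametrically the smallest radius, $R\simeq2\pi T/v_s$. It does not follow the pattern $\theta\sim T^{\Delta-1/2}$ of the diffusive modes, because its coupling $c$ is negative and its branch points stay on the imaginary $k$ axis.

The theorem concerns classical gravity at sufficiently low temperature, and we have not computed $\tau_0$. The transitions between different collisions that [1] found at intermediate charge remain numerical results.

## Appendix A. Master equations

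The master variables of [14] obey $\partial_*^2\Phi+(\omega^2-V)\Phi=0$, with $\partial_*=f\partial_u$. For a planar horizon, the shear potential is

$$V=f\Big[k^2+\frac{n(n-2)}{4u^2}-\Big(\frac{3n^2M}2+s\Big)u^{n-1}+\frac{n(5n-2)}4Q^2u^{2n-2}\Big].$$

The substitution $\Phi=u^{n/2}\psi$ gives (2.2) with (2.3).

For the two scalar channels, the $S$-deformation in section 6 of [14] states, in our notation, that

$$V=fU+h\,\partial_*^2(1/h),\qquad h=u^{1-n/2}H.$$

Their functions $H_\pm$ are proportional to our $H$ for the two roots $b$. The substitution $\Phi=\psi/h$ gives (2.2) with (2.4). For $d=3$, the condition $\Pi(0)=0$ becomes $\Phi'(0)=-\Phi(0)/b$. In ingoing coordinates this is the mixed condition derived in appendix A of [1].

Next, let $u_0\neq0$ be any zero of $H$ with $f(u_0)\ne0$, and put $\kappa=k^2u_0/n=f'(u_0)/2$. Setting $\psi=e^{\kappa\sigma/\tau}\chi$ and $\hat\rho=\rho\,e^{2\kappa\sigma/\tau}$ gives

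$$(\hat\rho f\chi')'=\hat\rho\Big(\tilde r+\frac{\tau^2w^2-\kappa^2}f\Big)\chi,$$

with $\tilde r$ as in (3.12). The exponents at $u_0$ are $0$ and $3$.

The function $\hat\rho\tilde r$ is regular. The function $\hat\rho/f$ has no residue, because $\rho$ has none and $e^{2\kappa\sigma/\tau}/f$ is stationary at $u_0$. Hence the solution $\chi=1+O((u-u_0)^2)$ contains no logarithm, and the singularity is apparent.

## Appendix B. Uniform estimates

Throughout, $(w,q)$ lies in a fixed bounded set, and constants depend only on that set and on $d$. Put $y=Nx/\tau$, $\epsilon=2\tau/N$ and $f_*=Nx(x+\epsilon)$.

On $0\le x\le1$, the function $f$ is comparable to $f_*$, and $f/f_*=1+O(x)$. It follows that

$$e^{2\sigma}=\frac{x+\epsilon}x\,\big(1+O(\tau\ell)\big), \tag{B.1}$$

and that $\sigma=O(\tau/x)$ for $y\ge1$. Equation (B.1) also holds on the complex disc $|y|\le1$.

In the variable $y$, equation (2.5) has a regular singular point at $y=0$ with exponents $0$ and $w$. Its coefficients are holomorphic in $(\tau,w,q)$, including at $\tau=0$; for diffusion this requires $q\neq-1$. With our normalisation, the Frobenius solution $\varphi$ is holomorphic in the same parameters [16]. So is its continuation to any fixed regular point $y$.

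### B.1 Sources of order $\tau$

We treat three cases together: shear, sound, and diffusion on the diagonal with $|w-2|\le\frac12$. In each of them, $\rho r=O(\tau)$ on $\frac12\le u\le1$.

For shear and sound, $r=O(\tau)$ at bounded $y$, so $\varphi=\varphi_h+O(\tau)$ there. For diffusion, $r=\tilde r=O(\tau^3)$, so $\varphi=\varphi_h+O(\tau^3)$. In all three cases $G=O(\tau^2)$ for $|y|\le1$.

Now take $y\ge1$ and $u\geq\frac12$, and let $S=\sup|\varphi|$ on this interval. Integrating (2.5) gives $|G|\le C\tau x(1+S)$. Since $\rho f\ge x^2/C$, a second integration gives $|\varphi-\varphi_h|\le C\tau\ell(1+S)$. Thus $S$ is bounded. Substituting back, with $e^{2w\sigma}=1+O(\tau/x)$,

$$\varphi=\varphi_h+O(\tau\ell),\qquad G=\varphi_h\,[P(u)-P(1)]+O(\tau^2\ell),\qquad P(u)\equiv\int_0^u\rho U\,du-\tau w\rho(u). \tag{B.2}$$

For shear and diffusion, the boundary solution satisfies $\psi_b=1+O(\tau)$ and $\Pi_b=\int_0^u\rho U\,du+O(\tau^2)$ at $u=\frac12$. Since $\Pi_{\rm in}=e^{w\sigma}(G+\tau w\rho\varphi)$, we obtain

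$$\mathcal W=\varphi_hP(1)+O(\tau^2\ell).$$

For shear, $P(1)=\tau(q-w)$, which proves the first estimate in (3.4).

In the scalar channels,

$$\int_0^u\rho U\,du=\frac{k^2}n\Big[\frac1{(n-1)b}+\frac{n-2}{(n-1)H}-\frac b{H^2}\Big]. \tag{B.3}$$

For diffusion on the diagonal, the poles of $P$ at $u_0$ cancel, leaving $P(1)=-k^2/[2(n-1)^2]+O(\tau^2)$. This proves (3.7).

### B.2 Sound near the boundary

Here $b=O(\tau^2)$, so the zeros of $H$ approach the boundary. We have $\psi_b=1+\mathcal K\psi_b$, where

$$\mathcal K\psi=\int_0^u\frac{du'}{\rho f}\int_0^{u'}\rho\Big(U+\frac{\tau^2w^2}f\Big)\psi\,du''.$$

For $b\ne0$, integrate along a ray on which $u^{n-1}/b>0$, and then along the circle $|u|=\frac12$ to $u=\frac12$. By appendix A the result does not depend on the path.

On the ray, $|H|=|b|+|u|^{n-1}$, and $|u|^{n-1}/|H|$ is increasing. Consequently $\mathcal K$ has norm $O(\tau^2)$ for the weight $|u^2H|$, and

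$$|b\,\mathcal K1|\le C\big(|\tau w|^2+|k|^2\big)\,|u^2H|.$$

On the arc the kernel of $\mathcal K$ is $O(\tau^2)$. Thus $b\psi_b$ and $b\Pi_b$ are bounded at $u=\frac12$. They extend holomorphically to $b=0$, where they are $O(w^2)$. This gives the double zero of $F_{\rm sound}(w,0)$.

By (B.3), the flux $\Pi_1$ of the first iterate $\mathcal K1$ satisfies

$$\frac{(n-1)b\,\Pi_1}{\rho}=u\Big[\frac{k^2}n(u^{n-1}+nb)+\tau^2w^2H\Big]+O(\tau^4)=\tau^2(w^2-q^2)u^n+O(\tau^4).$$

Higher iterates contribute $O(\tau^4)$, and $(n-1)b=-\nu\tau^2q^2+O(\tau^3)$. At $u=\frac12$, therefore,

$$\frac{(n-1)b\,\Pi_b}{\tau^2}=w^2-q^2+O(\tau^2),\qquad \frac{(n-1)b\,\psi_b}{\tau^2}=-\nu q^2+O(\tau)+(w^2-q^2)\int_0^{1/2}\frac{u^n\,du}f.$$

From (B.2), $\psi_{\rm in}=\varphi_h+O(\tau\ell)$ and $\Pi_{\rm in}=\tau w\varphi_h+O(\tau^2\ell)$. The Wronskian then gives (3.5).

### B.3 Diffusion off the diagonal

Assume first that $|1+q|\ge\frac12$. At $\tau=0$ the equation in $y$ is

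$$\partial_y\big[\rho_0\,y(y+2)\,\partial_y\varphi\big]-2w\rho_0\,\partial_y\varphi=X(\partial_y\rho_0)\varphi,\qquad \rho_0=(y+1+q)^{-2}.$$

Direct substitution shows that the normalised solution is

$$\varphi_0=\frac{(1+q)(1-w)-Xy}{\Gamma(2-w)}.$$

Fix $y_1>2\sup|1+q|+2$. Then $\varphi-\varphi_0$ and its $y$-derivative are $O(\tau)$ at $y_1$.

Let $\rho_*=(n-1)^{-2}[x+\tau(1+q)/N]^{-2}$ and $G_0=\rho_*f_*\varphi_0'$. For $y\ge y_1$ and $x\le\frac12$, the ratios $f/f_*$, $\rho/\rho_*$ and $\rho'/\rho_*'$ are all $1+O(x)$. Also $\tau\varphi_0=O(x)$ and $\tau G_0=O(1)$.

The differences $\alpha=\tau(\varphi-\varphi_0)$ and $\beta=\tau(G-G_0)$ therefore obey

$$|\alpha'|\le C(|\beta|+x),\qquad |\beta'|\le C\tau\Big(\frac{|\beta|}{x^2}+\frac{|\alpha|}{x^3}+\frac1x\Big),$$

with $\alpha=O(\tau^2)$ and $\beta=O(\tau)$ at $y_1$.

Let $B(x)$ be the supremum of $|\beta|$ between $y_1$ and $x$. The first inequality gives $|\alpha|\le C(xB+x^2)$. The second then becomes $|\beta'|\le C\tau(B/x^2+1/x)$, and Gronwall's inequality gives $B=O(\tau\ell)$.

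At $u=\frac12$ we conclude that $\tau\psi_{\rm in}=O(1)$ and

$$\tau\Pi_{\rm in}=\frac{N^2X}{(n-1)^2\,\Gamma(2-w)}+O(\tau\ell).$$

This is the second estimate in (3.4). It extends to $|1+q|<\frac12$ by the maximum principle, once we show that $F$ is holomorphic at $q=-1$.

### B.4 The point $q=-1$

Fix $\tau$ and a non-integer $w$. Take a small circle in the $u$ plane enclosing $1$ and $u_0$, for $q$ near $-1$. The monodromy of (2.5) around this circle is holomorphic in $q$. Since $u_0$ is apparent, its eigenvalues are $1$ and $e^{2\pi iw}$.

The eigenvalue $1$ thus has a non-zero eigensolution $\tilde\varphi$ that is holomorphic in $q$. It is holomorphic inside the circle for $q\ne-1$, and hence also for $q=-1$ by Cauchy's formula. At $q=-1$ the exponents at the horizon are $1$ and $w+1$, so $\tilde\varphi$ has a simple zero there.

Regularity at $u_0=1+\delta$ requires $f\tilde\varphi'=-\tau X\tilde\varphi$ at that point. Since $f(u_0)=-2\tau\delta+O(\delta^2)$, this gives

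$$\tilde\varphi(1)=\delta\,\frac{1-w}{1+w}\,\tilde\varphi'(1)+O(\delta^2).$$

Now $\delta$ has a simple zero at $q=-1$, which the factor $1+q$ in $\varphi_h$ cancels. So $F$ is holomorphic at $q=-1$ for non-integer $w$. The Laurent coefficients of $F$ about $q=-1$ are entire in $w$, so the same holds for all $w$.

At $q=-1$, the solution $\varphi$ is a constant multiple of

$$\frac{1+w}{\Gamma(2-w)}\,\frac{\tilde\varphi}{\tilde\varphi'(1)}.$$

The Frobenius recursion for $\tilde\varphi/\tilde\varphi'(1)$ has denominators $j(j-w)$ with $j\ge1$, so it is regular at $w=-1$. Hence $F_{\rm diff}(-1,-1)=0$.

### B.5 Shear on the diagonal

For $q=w$, the function $P$ vanishes at both ends of the interval, and

$$P=\tau w(1-u^n-f_0)+O(\tau^2u^nx).$$

For $\operatorname{Re}w<1$, we integrate (2.5) and then integrate by parts:

$$\mathcal W=-G(0)=\int_0^1e^{2w\sigma}P'\varphi\,du=-\int_0^1e^{2w\sigma}\,\frac Pf\Big(\frac G\rho+2\tau w\varphi\Big)du. \tag{B.4}$$

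This identity continues to non-integer $w$ if the integral over $0\le y\le1$ is replaced by the integral around $|y|=1$, divided by $e^{-2\pi iw}-1$. We use it on the circle $|w-1|=\frac12$.

The estimates (B.2) hold on $|y|=1$ as well. They also extend to $0<u\le\frac12$, in the form

$$u^{n-1}(\varphi-\varphi_h)=O(\tau\ell),\qquad G=\varphi_hP+O(\tau^2\ell).$$

This follows from the iteration of B.1 with the weight $u^{n-1}$, because $\rho r=O(\tau u^{n-1})$.

Insert these estimates into (B.4), together with (B.1) and $f_0/f=\frac x{x+\epsilon}(1+O(\tau))$. The result is

$$\mathcal W=-\tau^2w^2\varphi_h\int_0^1\Big(\frac{x+\epsilon}x\Big)^{w-1}\frac{(1-f_0)^2-u^{2n}}{u^nf_0}\,dx+O(\tau^3\ell^2).$$

The last fraction equals $2/(d\,x)$ plus a bounded function, which contributes $I_n+O(\tau\ell)$. The singular part is evaluated with $t=x/(x+\epsilon)$:

$$\int_0^1(x+\epsilon)^{w-1}x^{-w}dx=\int_0^{1/(1+\epsilon)}\frac{t^{-w}\,dt}{1-t}=\log\frac1\epsilon-\Psi(1-w)-\gamma_E+O(\tau).$$

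This proves (3.6) on $|w-1|=\frac12$. Both $F_{\rm shear}$ and the explicit term in (3.6) are holomorphic inside this circle, so the maximum principle gives (3.6) on the disc.
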